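\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{theoremA}{\sc Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ctens}{\mathbin{\widehat{\otimes}}}
\newcommand{\hit}{\leftharpoonup}

\begin{document}

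\title[Grouplike elements and convolution algebras]{Grouplike elements, complete Hopf algebroids and convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Kaoutit and Saracco proved that the canonical map from the finite dual of an admissibly filtered co-commutative Hopf algebroid to its convolution algebra extends to a morphism of complete Hopf algebroids, provided that the translation map is filtered. We give a short proof, which does not need this proviso. The points of the convolution algebra are identified with certain maps of coalgebras. Such maps can be composed, and they are invertible because they are the identity modulo a nilpotent ideal. Yoneda's lemma then supplies the structure maps together with all their axioms.
\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

\subsection{Motivation and overview}

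A co-commutative Hopf algebroid $(A,\cU)$, such as the universal enveloping algebroid of a Lie-Rinehart algebra, has two commutative duals. The finite dual $\cU^\circ$ of El Kaoutit and G\'omez-Torrecillas \cite{EG} is spanned by the formal matrix coefficients of the $\cU$-modules which are finitely generated and projective over $A$. The convolution algebra $\cU^*$ consists of all right $A$-linear forms on $\cU$. Evaluation of matrix coefficients defines a map $\zeta\colon\cU^\circ\to\cU^*$. The main theorem of El Kaoutit and Saracco \cite[Theorem A]{ES} says that, for suitably filtered $\cU$, the completion of $\zeta$ is a morphism of complete Hopf algebroids.

Most of the work lies in showing that $\cU^*$ is a complete Hopf algebroid. In \cite{ES} this is done by setting up the monoidal category of complete bimodules and proving a filtered isomorphism $\cU^*\ctens_A\cU^*\cong(\cU\otimes_A\cU)^*$. The axioms are then checked one by one, with limits of Cauchy sequences for the comultiplication and with a list of identities of the translation map for the antipode.

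We replace these steps by one observation. Let $R$ be a commutative algebra with a finite decreasing filtration. An algebra map $x\colon A\to R$ gives an $R$-coalgebra $\cU_x=\cU\otimes_AR$, and
\begin{center}
\emph{the $R$-points of $\cU^*$ are the $\cU$-linear coalgebra maps $\cU_y\to\cU_x$ which respect the filtrations.}
\end{center}
These maps obviously form a category, and a finite geometric series inverts each of them. So the points of $\cU^*$ form a groupoid, which is to say that $\cU^*$ is a complete Hopf algebroid. A one-line computation shows that $\zeta$ preserves composition, and then it preserves inverses as well.

Several ingredients come from earlier work. Admissible filtrations, and the formal groupoid attached to $\cU^*$, are due to Kapranov \cite[\S A.5]{Kap}. For the jets of a Lie algebroid, the Hopf structure was obtained from explicit formulae by Kowalzig and Posthuma \cite{KP} and by Calaque, Rossi and Van den Bergh \cite[Appendix A]{CRV}; see also \cite{CGK} for the approach through the translation map. Reading a Hopf algebroid as a functor to groupoids is standard \cite[Appendix A1]{Rav}, and so is the principle that a map infinitesimally close to the identity is invertible. That the points of a dual algebra are grouplike elements is the basis of Cartier duality \cite[Chapters I and II]{Dem}, and Mr\v{c}un \cite{Mrc} used locally grouplike elements as the arrows of an \'etale groupoid. Our contribution is the proof of the theorem of \cite{ES} by means of the above description of the points.

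\subsection{Description of the main result}

The definitions are recalled in \S\ref{ssec:groupoids}, \S\ref{ssec:cocomm} and \S\ref{ssec:fdual}. The following statement collects Proposition \ref{prop:Ustar}, Theorem \ref{thm:main} and Corollaries \ref{cor:equiv} and \ref{cor:LR}.

\begin{theoremA}
Let $(A,\cU)$ be a co-commutative right Hopf algebroid with an admissible filtration.
\begin{enumerate}
\item The pair $(A,\cU^*)$ is a complete Hopf algebroid, and $\zeta$ extends to a filtered, hence continuous, morphism $\widehat\zeta\colon\widehat{\cU^\circ}\to\cU^*$ of complete Hopf algebroids.
\item Suppose that the adic topology of $\cU^\circ$ is Hausdorff and that $\widehat\zeta$ is injective, for instance a homeomorphism. Then $\zeta$ is injective, and the right $\cU$-modules and the right $\cU^\circ$-comodules which are finitely generated and projective over $A$ form equivalent symmetric rigid monoidal categories.
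\item Both statements apply to $\cU=\cV_A(L)$, for every Lie-Rinehart algebra $(A,L)$ with $L$ finitely generated and projective over $A$. In this case right $\cU$-modules are right $L$-modules.
\end{enumerate}
\end{theoremA}

In \cite{ES} the translation map is also assumed to be filtered. We do not use this hypothesis, and Remark \ref{rem:delta} shows that it always holds. In \S\ref{ssec:formulae} we check that our structure maps on $\cU^*$ are those of \cite{ES}.

No result of \cite{ES} is used. We take from the literature only the constructions of the Hopf algebroids $\cU^\circ$ and $\cV_A(L)$, which occur in the statement, and, for part (3), Rinehart's Poincar\'e-Birkhoff-Witt theorem.

\subsection{Notation and conventions}

We work over a field $\Bbbk$, and we omit summation signs in Sweedler's notation. A \emph{filtered algebra} is a commutative algebra $B$ with ideals $B=F_0B\supseteq F_1B\supseteq\cdots$ such that $F_iB\,F_jB\subseteq F_{i+j}B$. A map is \emph{filtered} if it sends $F_n$ into $F_n$ for every $n$. The completion $\widehat B=\varprojlim B/F_nB$ is filtered by the kernels of its projections, so that $\widehat B/F_n\widehat B=B/F_nB$. We call $B$ \emph{complete} if $B\to\widehat B$ is bijective.

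The base algebra $A$ is commutative and has the trivial filtration $F_1A=0$. For filtered $A$-algebras $B$ and $C$, the ideal $F_n(B\otimes_AC)$ is the sum of the images of the $F_iB\otimes_AF_jC$ with $i+j=n$, and $B\ctens_AC$ is the corresponding completion.

\section{Complete commutative Hopf algebroids and their points}

This section records the form of Yoneda's lemma that we need. The test objects carry filtrations, so that the resulting maps are filtered and not merely continuous.

\subsection{Points of filtered algebras}

A \emph{test algebra} is a filtered algebra $R$ with $F_NR=0$ for some $N$. An \emph{$R$-point} of a filtered algebra $B$ is a filtered algebra map $B\to R$. The set $\X_B(R)$ of $R$-points is functorial in $R$ with respect to filtered algebra maps. Note that $\X_A(R)$ is the set of all algebra maps $A\to R$.

\begin{lemma}\label{lem:yoneda}
Let $B$ and $C$ be filtered algebras.
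\begin{enumerate}
\item We have $\X_{\widehat B}=\X_B$. If $B$ and $C$ are $A$-algebras, then $\X_{B\ctens_AC}=\X_B\times_{\X_A}\X_C$.
\item If $C$ is complete, then its points separate its elements, and every natural map $\theta\colon\X_C\to\X_B$ has the form $p\mapsto p\xi$ for a unique filtered algebra map $\xi\colon B\to C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every point of $B$ or $\widehat B$ factors through some $B/F_NB=\widehat B/F_N\widehat B$. An algebra map $B\otimes_AC\to R$ is a pair of algebra maps which agree on $A$, and it is filtered exactly when both of them are.

(2) The projections $\pi_n\colon C\to C/F_nC$ are points, and they separate elements. This also gives the uniqueness of $\xi$. By naturality the maps $\theta(\pi_n)\colon B\to C/F_nC$ are compatible, so they define an algebra map $\xi\colon B\to C$. It is filtered because $\theta(\pi_n)$ kills $F_nB$. Any point of $C$ can be written as $p=\bar p\,\pi_n$ with $\bar p$ filtered, and then $\theta(p)=\bar p\,\theta(\pi_n)=p\xi$.
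\end{proof}

\subsection{Complete Hopf algebroids: Definition and an example}\label{ssec:groupoids}

As in \cite[\S2.2]{ES}, a \emph{complete Hopf algebroid} $(A,\cH)$ is a cogroupoid object among complete algebras and filtered algebra maps. Its structure maps are $s,t\colon A\to\cH$, the comultiplication $\Delta\colon\cH\to\cH\ctens_A\cH$, the counit $\varepsilon\colon\cH\to A$ and the antipode $\cS\colon\cH\to\cH$. In the tensor product, $A$ acts through $t$ on the first factor and through $s$ on the second.

By Lemma \ref{lem:yoneda}, the functor $B\mapsto\X_B$ is fully faithful on complete algebras and turns completed tensor products into fibre products. Thus, once $\cH$, $s$ and $t$ are fixed, \emph{a complete Hopf algebroid structure is the same as a groupoid structure, natural in $R$, with objects $\X_A(R)$ and arrows $\X_\cH(R)$}. We regard $p\in\X_\cH(R)$ as an arrow from $pt$ to $ps$. The two structures are related by
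\begin{equation}\label{eq:dictionary}
p\cdot q=(p\ctens_Aq)\Delta\quad\text{if }pt=qs,\qquad \id_x=x\varepsilon,\qquad p^{-1}=p\cS .
\end{equation}
A map of groupoids which preserves composition also preserves identities and inverses. Since points separate elements, we obtain the following criterion.

\begin{corollary}\label{cor:morphism}
Let $(A,\cH)$ and $(A,\cH')$ be complete Hopf algebroids, and let $\xi\colon\cH\to\cH'$ be a filtered algebra map which commutes with $s$ and $t$. If $(p\cdot q)\xi=(p\xi)\cdot(q\xi)$ for all composable points $p,q$ of $\cH'$, then $\xi$ is a morphism of complete Hopf algebroids. \qed
\end{corollary}

\begin{example}\label{ex:completion}
Let $(A,\cH)$ be an ordinary commutative Hopf algebroid, so that all algebra maps $\cH\to R$ form a groupoid. Give $\cH$ the \emph{adic} filtration $F_n\cH=K^n$, where $K=\ker\varepsilon$. An algebra map $p\colon\cH\to R$ is a point if and only if $p(K)\subseteq F_1R$, that is, if and only if $p$ becomes an identity arrow over $R/F_1R$. These arrows form a subgroupoid. Hence $(A,\widehat\cH)$ is a complete Hopf algebroid, and by \eqref{eq:dictionary} its structure maps extend those of $\cH$.
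\end{example}

\section{The convolution algebra as a complete commutative Hopf algebroid}

After recalling the definitions, we describe the points of $\cU^*$ as coalgebra maps and show that these maps are invertible. The last subsection serves only to compare the outcome with \cite{ES}.

\subsection{Co-commutative Hopf algebroids and admissible filtrations}\label{ssec:cocomm}

A \emph{co-commutative right bialgebroid} is an algebra $\cU$ containing $A$ as a subalgebra, not necessarily central, together with a co-commutative $A$-coalgebra structure $(\Delta,\varepsilon)$ on the right module $\cU_A$. One requires $\Delta(1)=1\otimes_A1$, $\varepsilon(1)=1$ and
\begin{equation}\label{eq:bialgd}
au_1\otimes_Au_2=u_1\otimes_Aau_2,\qquad \Delta(uv)=u_1v_1\otimes_Au_2v_2,\qquad \varepsilon(uv)=\varepsilon(\varepsilon(u)v)
\end{equation}
for $a\in A$ and $u,v\in\cU$. It is a \emph{Hopf algebroid} if
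\[
\beta\colon\cU_A\otimes_A{}_A\cU\longrightarrow\cU_A\otimes_A\cU_A,\qquad u\otimes_Av\longmapsto uv_1\otimes_Av_2,
\]
is bijective. Its \emph{translation map} is then $\delta(u)=\beta^{-1}(1\otimes_Au)=u_-\otimes_Au_+$.

An \emph{admissible filtration} is an exhaustive chain of $A$-subbimodules $A=F^0\cU\subseteq F^1\cU\subseteq\cdots$ such that
\[
F^i\cU\,F^j\cU\subseteq F^{i+j}\cU,\qquad \Delta(F^n\cU)\subseteq\sum_{i+j=n}F^i\cU\otimes_AF^j\cU,
\]
and every $F^n\cU/F^{n-1}\cU$ is finitely generated and projective as a right $A$-module. Here $F^{-1}\cU=0$. We fix such a filtration and choose splittings $F^n\cU=F^{n-1}\cU\oplus E_n$ of right $A$-modules. Then $\cU=\bigoplus_nE_n$, with $E_0=A$ and each $E_n$ finitely generated and projective.

The \emph{convolution algebra} $\cU^*=\Hom_A(\cU_A,A)$ is the commutative algebra with product $(ff')(u)=f(u_1)f'(u_2)$ and unit $\varepsilon$. Let $F_n\cU^*$ be the annihilator of $F^{n-1}\cU$. If $i+j<m+n$, then $i<m$ or $j<n$, so $F_m\cU^*\,F_n\cU^*\subseteq F_{m+n}\cU^*$. Moreover,
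\begin{equation}\label{eq:product}
\cU^*=\prod_{k\geq0}E_k^*,\qquad F_n\cU^*=\prod_{k\geq n}E_k^*,
\end{equation}
so $\cU^*$ is a complete algebra. Put $(f\hit u)(v)=f(uv)$, $s(a)=a\varepsilon$ and $t(a)=\varepsilon\hit a$. The counit axiom and the first identity in \eqref{eq:bialgd} give
\begin{equation}\label{eq:st}
s(a)f=af,\qquad f\,t(a)=f\hit a .
\end{equation}
In particular, $s,t\colon A\to\cU^*$ are algebra maps.

\subsection{The points of $\cU^*$}\label{ssec:points}

Fix a test algebra $R$. For $x\in\X_A(R)$, let $\cU_x=\cU\otimes_AR$ be the extension of scalars along $x$. It is a $(\cU,R)$-bimodule generated by $1_x=1\otimes1$, and an $R$-coalgebra with structure maps $\Delta_x$ and $\varepsilon_x$. Each $f\in\cU^*$ gives an $R$-linear form $f_x(u\otimes r)=x(f(u))r$. The filtrations of $\cU$ and $R$ enter through the submodule
\[
P_x=\sum_nF^n\cU\,1_x\,F_nR=\bigoplus_nE_n\otimes_AF_nR\ \subseteq\ \cU_x,
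\]
which satisfies $F^n\cU\,P_x\,F_nR\subseteq P_x$ for all $n$. An element $g\in\cU_x$ is \emph{grouplike} if $\Delta_x(g)=g\otimes_Rg$ and $\varepsilon_x(g)=1$.

\begin{lemma}\label{lem:grouplike}
The formula $p_g(f)=f_x(g)$ defines a bijection $g\mapsto p_g$ from the grouplike elements of $\cU_x$ lying in $P_x$ to the $R$-points $p$ of $\cU^*$ with $ps=x$.
\end{lemma}

\begin{proof}
Regard $\cU^*$ and $R$ as $A$-modules through $s$ and $x$, and let $F_NR=0$. A filtered $A$-linear map $\cU^*\to R$ kills $F_N\cU^*$. By \eqref{eq:product}, it therefore amounts to a family of elements of $\Hom_A(E_n^*,F_nR)=E_n\otimes_AF_nR$, for $n<N$. In other words, the filtered $A$-linear maps are the maps $p_g$, for a unique $g\in P_x$. Now
\[
p_g(ff')=(f_x\otimes_Rf'_x)(\Delta_x(g)),\qquad p_g(f)p_g(f')=(f_x\otimes_Rf'_x)(g\otimes_Rg),\qquad p_g(\varepsilon)=\varepsilon_x(g).
\]
As $\cU_A$ has a dual basis, the forms $f_x\otimes_Rf'_x$ separate the elements of $\cU_x\otimes_R\cU_x$. Hence $p_g$ is an algebra map if and only if $g$ is grouplike.
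\end{proof}

\begin{definition}
Let $\cG(R)$ be the following category. Its set of objects is $\X_A(R)$. An arrow from $y$ to $x$ is a map $\gamma\colon\cU_y\to\cU_x$ of $(\cU,R)$-bimodules and of $R$-coalgebras such that $\gamma(P_y)\subseteq P_x$. Arrows are composed as maps.
\end{definition}

\begin{lemma}\label{lem:arrows}
The assignment $\gamma\mapsto p_{\gamma(1_y)}$ is a bijection from the arrows $y\to x$ of $\cG(R)$ to the $R$-points $p$ of $\cU^*$ with $ps=x$ and $pt=y$.
\end{lemma}

\begin{proof}
Since $p_g(t(a))=\varepsilon_x(ag)$, Lemma \ref{lem:grouplike} identifies these points with the grouplike elements $g\in P_x$ such that
\begin{equation}\label{eq:y}
\varepsilon_x(ag)=y(a)\qquad\text{for all }a\in A.
\end{equation}
If $\gamma$ is an arrow, then $g=\gamma(1_y)$ is grouplike, lies in $P_x$, and satisfies $\varepsilon_x(ag)=\varepsilon_y(a1_y)=y(a)$. It determines $\gamma$, because
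\begin{equation}\label{eq:gamma}
\gamma(u\otimes r)=ugr .
\end{equation}

Conversely, let $g\in P_x$ be grouplike and satisfy \eqref{eq:y}. For fixed $u$, the last two identities in \eqref{eq:bialgd} extend $R$-linearly from $v\in\cU$ to $v\in\cU_x$. For $v=g$ they read
\begin{equation}\label{eq:ug}
\Delta_x(ug)=u_1g\otimes_Ru_2g,\qquad \varepsilon_x(ug)=y(\varepsilon(u)).
\end{equation}
In particular $\Delta_x(ag)=ag\otimes_Rg$, and applying $\varepsilon_x\otimes_R\id$ gives $ag=g\,y(a)$. Hence \eqref{eq:gamma} is a well-defined bimodule map $\cU_y\to\cU_x$. It is a coalgebra map by \eqref{eq:ug}, and $\gamma(P_y)=\sum_nF^n\cU\,g\,F_nR\subseteq P_x$.
\end{proof}

\begin{example}
Let $A=\Bbbk[X]$ in characteristic zero, and let $\cU$ be the Weyl algebra, with $YX-XY=1$, with $Y$ primitive, and filtered by the degree in $Y$. The grouplike elements in $P_x$ are the exponentials $g=\sum_nY^n\otimes r^n/n!$ with $r\in F_1R$, and $Xg=g\,(x(X)-r)$. So there is exactly one arrow $y\to x$ if $x$ and $y$ agree modulo $F_1R$, and there is none otherwise.
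\end{example}

\subsection{Inverses and the Hopf algebroid structure}

\begin{lemma}\label{lem:inverse}
The category $\cG(R)$ is a groupoid.
\end{lemma}

\begin{proof}
Let $\gamma\colon\cU_y\to\cU_x$ be an arrow and $g=\gamma(1_y)$. The ideal $I=F_1R$ is nilpotent. Since $g\in P_x\subseteq1_xR+\cU_xI$ and $\varepsilon_x(g)=1$, we have $g\equiv1_x$ modulo $\cU_xI$. By \eqref{eq:y}, the maps $x$ and $y$ agree modulo $I$. So $\cU_x$ and $\cU_y$ have the same reduction $\cU\otimes_AR/I$, and by \eqref{eq:gamma} the reduction of $\gamma$ is the identity.

Each summand $E_n\otimes_AR$ of $\cU_x$ is a projective $R$-module. We can therefore lift the identity of $\cU\otimes_AR/I$ to an $R$-linear map $\sigma\colon\cU_x\to\cU_y$ which sends the $n$-th summand into the $n$-th summand, for every $n$. Then $\sigma(P_x)\subseteq P_y$. The $R$-linear endomorphisms $\id-\gamma\sigma$ and $\id-\sigma\gamma$ vanish modulo $I$, so they are nilpotent. Hence $\gamma\sigma$ and $\sigma\gamma$ are invertible, and $\gamma$ is bijective with
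\[
\gamma^{-1}=\sigma\sum_{k\geq0}(\id-\gamma\sigma)^k .
\]
This finite sum sends $P_x$ into $P_y$. Being inverse to a map of bimodules and coalgebras, $\gamma^{-1}$ is such a map too. Thus it is an arrow.
\end{proof}

\begin{proposition}\label{prop:Ustar}
Let $(A,\cU)$ be a co-commutative right bialgebroid with an admissible filtration. Then the groupoids $\cG(R)$ make $(A,\cU^*)$ a complete Hopf algebroid with source $s$ and target $t$. If $p$ and $q$ are points with $pt=qs=y$, and $\sum_iu_i\otimes r_i\in\cU_y$ is the grouplike element of $q$, then
\begin{equation}\label{eq:composition}
(p\cdot q)(f)=\sum_ip(f\hit u_i)\,r_i\qquad\text{for all }f\in\cU^*.
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:arrows} and \ref{lem:inverse}, $\X_{\cU^*}(R)$ is the set of arrows of the groupoid $\cG(R)$. For a map $\alpha\colon R\to R'$ of test algebras, the functor $-\otimes_RR'$ preserves composition, and by \eqref{eq:gamma} it takes the arrow of $p$ to the arrow of $\alpha p$. So the groupoid structure is natural in $R$, and \S\ref{ssec:groupoids} applies. If $g\in\cU_x$ is the grouplike element of $p$, then that of $p\cdot q$ is $\sum_iu_igr_i$, again by \eqref{eq:gamma}. Applying $f_x$ gives \eqref{eq:composition}.
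\end{proof}

\subsection{Explicit formulae for the structure maps}\label{ssec:formulae}

Let $\{e_i,\lambda_i\}$ be the union of finite dual bases of the modules $E_n$, where $E_n^*\subseteq F_n\cU^*$ as in \eqref{eq:product}. The formulae below are the ones that define the structure of $\cU^*$ in \cite[\S\S3.4--3.6]{ES}.

\begin{proposition}\label{prop:formulae}
If $(A,\cU)$ is moreover a Hopf algebroid, then the counit, comultiplication and antipode of $\cU^*$ are
\[
\varepsilon_*(f)=f(1),\qquad \Delta_*(f)=\sum_i(f\hit e_i)\otimes_A\lambda_i,\qquad \cS_*(f)(u)=\varepsilon\big(f(u_-)u_+\big).
\]
\end{proposition}

\begin{proof}
It suffices to compare values at points, using \eqref{eq:dictionary}. The identity of $x$ has grouplike element $1_x$, which gives the first formula. The series in the second one converges because $\lambda_i\to0$. The grouplike element of a point $q$ is $\sum_ie_i\otimes q(\lambda_i)$, so the second formula is \eqref{eq:composition}.

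Let $p$ have arrow $\gamma\colon\cU_y\to\cU_x$, and write $g=\gamma(1_y)$ and $\gamma^{-1}(1_x)=\sum_iu_i\otimes r_i$. Thus $\sum_iu_igr_i=1_x$. The bijection $\beta\otimes_AR\colon\cU\otimes_A\cU_x\to\cU_x\otimes_R\cU_x$ sends $\sum_iu_i\otimes_Agr_i$ to $1_x\otimes_Rg$, so that $(\delta\otimes_AR)(g)=\sum_iu_i\otimes_Agr_i$. For $f'(u)=\varepsilon(f(u_-)u_+)$ we conclude from \eqref{eq:y} that
\[
p(f')=\sum_i\varepsilon_x\big(f(u_i)g\big)r_i=\sum_iy(f(u_i))\,r_i=p^{-1}(f)=p(\cS_*(f)).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:delta}
The last remark of \cite[\S3.6]{ES} asks for admissibly filtered co-commutative Hopf algebroids whose translation map is not filtered. There are none, by the recursion which gives the antipode of a connected filtered bialgebra (see, e.g., \cite[Chapter II]{Man}). Indeed, $u\mapsto u-\varepsilon(u)$ kills $F^0\cU$ and preserves each $F^i\cU$. Applying this map to the first factor of $\Delta(v)$, for $v\in F^n\cU$, we get $\Delta(v)=1\otimes_Av+\sum v'\otimes_Av''$, where in each term $v'\in F^i\cU$ and $v''\in F^{n-i}\cU$ for some $i\geq1$. Applying $\beta^{-1}$ gives
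\[
\delta(v)=1\otimes_Av-\sum v'v''_-\otimes_Av''_+ ,
\]
and $\delta$ is filtered by induction on $n$.
\end{remark}

\section{The morphism from the completed finite dual}

We now prove Theorem A. Throughout this section $(A,\cU)$ is a co-commutative right Hopf algebroid.

\subsection{The finite dual and the map $\zeta$}\label{ssec:fdual}

We recall the construction of \cite{EG}. The right $\cU$-modules which are finitely generated and projective over $A$ form a symmetric rigid monoidal category $\cA_\cU$. The action on $M\otimes_AN$ is $(m\otimes_An)u=mu_1\otimes_Anu_2$, and the unit object is $A$, on which $u$ acts by $a\mapsto\varepsilon(au)$. The \emph{finite dual} $\cU^\circ$ is spanned by $\Bbbk$-bilinear symbols $[\varphi,m]$, with $M\in\cA_\cU$, $\varphi\in M^*=\Hom_A(M,A)$ and $m\in M$. They are subject to the relations $[\varphi,\alpha(m)]=[\varphi\alpha,m]$ for all morphisms $\alpha$ of $\cA_\cU$. The pair $(A,\cU^\circ)$ is a commutative Hopf algebroid with unit $[\id_A,1]$, in which
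\begin{equation}\label{eq:fdual}
\begin{aligned}
{}[\varphi,m]\,[\psi,n]&=[\varphi\otimes_A\psi,m\otimes_An], &\qquad s(a)\,[\varphi,m]\,t(b)&=[a\varphi,mb],\\
\Delta_\circ[\varphi,m]&=\textstyle\sum_j[\varphi,m_j]\otimes_A[m_j^*,m], &\qquad \varepsilon_\circ[\varphi,m]&=\varphi(m).
\end{aligned}
\end{equation}
Here $\{m_j,m_j^*\}$ is a dual basis of $M$. We shall not need the formula for the antipode. The canonical map is
\[
\zeta\colon\cU^\circ\longrightarrow\cU^*,\qquad \zeta[\varphi,m](u)=\varphi(mu).
\]

\begin{lemma}\label{lem:zeta}
The map $\zeta$ is an algebra map which commutes with $s$ and $t$. For $c\in\cU^\circ$ and $u\in\cU$ we have
\begin{equation}\label{eq:zeta}
\zeta(c)(1)=\varepsilon_\circ(c),\qquad \zeta(c)\hit u=\zeta(c_1)\,t\big(\zeta(c_2)(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
The image of $[\varphi,m][\psi,n]$ is $u\mapsto\varphi(mu_1)\psi(nu_2)$, and that of $s(a)t(b)$ is $u\mapsto a\varepsilon(bu)$. This proves the first assertion. For $c=[\varphi,m]$ the first identity in \eqref{eq:zeta} is clear. By \eqref{eq:st}, the second one, evaluated at $v\in\cU$, reads $\varphi(muv)=\sum_j\varphi\big(m_j\,m_j^*(mu)\,v\big)$. This is the dual basis property.
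\end{proof}

\subsection{The completion of $\zeta$}

We give $\cU^\circ$ its adic filtration, so that $(A,\widehat{\cU^\circ})$ is a complete Hopf algebroid by Example \ref{ex:completion}.

\begin{theorem}\label{thm:main}
If $\cU$ has an admissible filtration, then $\zeta$ is the composite of $\cU^\circ\to\widehat{\cU^\circ}$ with a filtered morphism $\widehat\zeta\colon\widehat{\cU^\circ}\to\cU^*$ of complete Hopf algebroids.
\end{theorem}

\begin{proof}
By \eqref{eq:zeta}, the algebra map $\zeta$ sends $\ker\varepsilon_\circ$ into $F_1\cU^*$, so it is filtered. As $\cU^*$ is complete, $\zeta$ extends to a filtered algebra map $\widehat\zeta$, which commutes with $s$ and $t$. Let $p$, $q$, $y$ and $\sum_iu_i\otimes r_i$ be as in Proposition \ref{prop:Ustar}. For $c\in\cU^\circ$, equations \eqref{eq:composition} and \eqref{eq:zeta} give
\[
(p\cdot q)(\zeta(c))=\sum_ip\big(\zeta(c)\hit u_i\big)r_i=\sum_ip(\zeta(c_1))\,y\big(\zeta(c_2)(u_i)\big)r_i=p(\zeta(c_1))\,q(\zeta(c_2)).
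\]
A point of $\widehat{\cU^\circ}$ is determined by its values on $\cU^\circ$. Hence $(p\cdot q)\widehat\zeta=(p\widehat\zeta\,)\cdot(q\widehat\zeta\,)$, and Corollary \ref{cor:morphism} applies.
\end{proof}

\subsection{Modules, comodules and Lie-Rinehart algebras}

Let $\cA^{\cU^\circ}$ be the symmetric monoidal category of right $\cU^\circ$-comodules which are finitely generated and projective over $A$. The equivalence in the next statement is due to El Kaoutit and G\'omez-Torrecillas \cite{EG}, who obtain it whenever $\zeta$ is injective. We include the short argument, in which filtrations play no role.

\begin{corollary}\label{cor:equiv}
If $\cU^\circ$ is Hausdorff and $\widehat\zeta$ is injective, then $\zeta$ is injective, and $\cA_\cU$ and $\cA^{\cU^\circ}$ are isomorphic as symmetric rigid monoidal categories.
\end{corollary}

\begin{proof}
The Hausdorff condition means that $\cU^\circ\to\widehat{\cU^\circ}$ is injective, so $\zeta$ is injective.

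By \eqref{eq:fdual}, every $M\in\cA_\cU$ has the coaction $m\mapsto\sum_jm_j\otimes_A[m_j^*,m]$. The defining relations of $\cU^\circ$ make $\cU$-linear maps colinear. The first line of \eqref{eq:fdual} shows that $M\otimes_AN$ receives the tensor product coaction and that $A$ receives the coaction $t$. So we have a strict symmetric monoidal functor $\chi\colon\cA_\cU\to\cA^{\cU^\circ}$.

Conversely, let $N\in\cA^{\cU^\circ}$ have coaction $\varrho(n)=n_0\otimes_An_1$, and put $nu=n_0\,\zeta(n_1)(u)$. By \eqref{eq:zeta}, this extends the action of $A$ and satisfies
\[
(nu)v=n_0\,\Big(\zeta(n_1)\,t\big(\zeta(n_2)(u)\big)\Big)(v)=n_0\,\zeta(n_1)(uv)=n(uv).
\]
Colinear maps are $\cU$-linear, so we have a functor $\Lambda\colon\cA^{\cU^\circ}\to\cA_\cU$.

Neither functor changes the underlying $A$-modules or maps. We have $\Lambda\chi=\id$ because $\sum_jm_j\,m_j^*(mu)=mu$. Since $\zeta$ is injective and $N$ is finitely generated and projective, the map
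\[
N\otimes_A\cU^\circ\longrightarrow N\otimes_A\cU^*\cong\Hom_A(\cU,N)
\]
is injective. It sends $\varrho(n)$ to $u\mapsto nu$, so a coaction is determined by its action. As $\Lambda\chi\Lambda(N)=\Lambda(N)$, it follows that $\chi\Lambda(N)=N$. Thus $\chi$ is an isomorphism of symmetric monoidal categories, and it preserves duals as every such isomorphism does.
\end{proof}

Finally, let $(A,L)$ be a Lie-Rinehart algebra. Its universal enveloping algebra $\cV_A(L)$ is generated by the algebra $A$ and the image of a right $A$-linear Lie map $L\to\cV_A(L)$, subject to $Xa-aX=X(a)$. By this presentation, right $\cV_A(L)$-modules are the same as right $L$-modules. It is a co-commutative right Hopf algebroid with $\Delta(X)=X\otimes_A1+1\otimes_AX$ and $\varepsilon(X)=0$ for $X\in L$; see \cite[\S1.3]{EG} or \cite{KP}. Let $F^n\cV_A(L)$ be the right $A$-span of the products of at most $n$ elements of $L$. Rinehart's theorem \cite[Theorem 3.1]{Rin} says that, if $L$ is projective over $A$, then the canonical map from the symmetric algebra $\mathrm{Sym}_A(L)$ to $\mathrm{gr}\,\cV_A(L)$ is an isomorphism. (Rinehart works with the opposite algebra, to which one passes by $X\mapsto-X$.)

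\begin{corollary}\label{cor:LR}
If $L$ is finitely generated and projective over $A$, then this filtration is admissible. Hence Theorem \ref{thm:main} and Corollary \ref{cor:equiv} apply to $\cU=\cV_A(L)$.
\end{corollary}

\begin{proof}
The relation $Xa-aX=X(a)$ shows that the $F^n\cU$ are subbimodules and that $F^i\cU\,F^j\cU\subseteq F^{i+j}\cU$. The condition on $\Delta$ follows by expanding $\Delta(X_1)\cdots\Delta(X_n)$. By Rinehart's theorem, $F^0\cU=A$ and $F^n\cU/F^{n-1}\cU\cong\mathrm{Sym}_A^n(L)$, which is finitely generated and projective.
\end{proof}

\end{document}
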